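\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{The integral homology of hyperelliptic mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_g$ be the hyperelliptic mapping class group of genus $g\geq 2$. We determine the abelian group $H_k(\Delta_g;\Z)$ for every $g$ and every $k$. This is also the integral homology of the moduli stack of hyperelliptic curves. Along the way we obtain the odd-primary homology of the mapping class group of a sphere with any number $n\geq3$ of marked points. The proof counts the homology of the fixed points of finite groups of rotations, a method which Rossi applied to the braid group modulo its center.
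\end{abstract}

\tableofcontents

\section{Introduction}

The hyperelliptic mapping class group $\Delta_g$ is the centralizer of a hyperelliptic involution in the mapping class group of a closed oriented surface of genus $g\geq2$. Birman and Hilden \cite{BH} showed that it is a central extension of $\Gamma_{2g+2}$ by $\Z/2$, where $\Gamma_n$ is the mapping class group of the sphere with $n$ unordered marked points. Its homology has several interpretations:
\begin{itemize}
\item It is the homology of the moduli stack $\mathcal H_g$ of smooth hyperelliptic curves.
\item For $g=2$ it is the homology of the full mapping class group.
\item It is dual to the characteristic classes of hyperelliptic surface bundles. These are all torsion, so rational methods do not see them.
\end{itemize}

The problem of computing this homology goes back to F. Cohen \cite{Cohen93}, who built classifying spaces for $\Gamma_n$ and $\Delta_g$ out of configuration spaces and began the study of their homology; see also the notes \cite{CP}. Benson and Cohen \cite{BC} treated genus two. Kawazumi \cite{Kawazumi} treated fields whose characteristic is large compared with the genus. B\"odigheimer, Cohen and Peim \cite{BCP} computed the homology of $\Gamma_n$ with coefficients in $\F_2$ and in the sign representation. Stability patterns for spherical braid groups and for the equivariant homology of configuration spaces are studied by Anderson \cite{Anderson}. On the algebraic side, the integral Chow ring of $\mathcal H_g$ is known \cite{EF,DL}. We know of no determination of $H_*(\Delta_g;\Z)$ for any $g\geq3$. This paper gives one for all $g$.

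To state the result we need some polynomials in a variable $t$. For an odd prime $p$ define $\rho_m$, and for the prime two define $b_m$, by
\[
\sum_{m\geq0}\rho_mz^m=\frac1{1-z}\prod_{i\geq1}\frac{1+z^{2p^i}t^{2p^i-1}}{1-z^{2p^i}t^{2p^i-2}},
\qquad
\sum_{m\geq0}b_mz^m=\prod_{i\geq0}\frac1{1-z^{2^i}t^{2^i-1}}.
\]
For $n$ even put
\[
N_n=b_n+t(b_n-b_{n-2})+t^3b_{n-2},\qquad
o_n=\sum_{j=1}^{n/2}(-1)^{j-1}t^jb_{n-2j}.
\]
We write $P_p(Y)=\sum_k t^k\dim H_k(Y;\F_p)$, and $v_p$ for the $p$-adic valuation. The first result gives the Betti numbers (Theorems \ref{thm:odd}, \ref{thm:generic}, \ref{thm:evengenus} and \ref{thm:oddgenus}).

\begin{thm}\label{thm:A}
Let $p$ be an odd prime and $n\geq3$. Then
\[
P_p(\Gamma_n)=
\begin{cases}
(\rho_n+t^3\rho_{n-3})/(1-t^4)& n\equiv0,2 \pmod p,\\
(\rho_n+t\rho_{n-2})/(1-t^2)& n\equiv1\pmod p,\\
\rho_n&\text{otherwise.}
\end{cases}
\]
Let $g\geq2$ and $n=2g+2$. Then $P_p(\Delta_g)=P_p(\Gamma_n)$ for odd $p$, and
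\[
P_2(\Delta_g)=\frac{N_n}{(1-t^2)(1-t^4)}\quad(g\text{ even}),\qquad
P_2(\Delta_g)=\frac{N_n-(t^2+t^3)o_n}{(1-t^2)^2(1-t^3)}\quad(g\text{ odd}).
\]
\end{thm}

The second result gives the groups themselves (Theorems \ref{thm:odd}, \ref{thm:generic}, \ref{thm:evengenus} and \ref{thm:oddintegral}).

\begin{thm}\label{thm:B}
Let $g\geq2$, $n=2g+2$ and $k\geq1$. The group $H_k(\Delta_g;\Z)$ is finite. Its $p$-primary part is the sum of an $\F_p$-vector space and the group $T$ in the following table, where $T=0$ in all cases not listed.
\[
\begin{tabular}{lll}
\toprule
Prime & Degree & $T$\\
\midrule
$p$ odd, $p\mid n-1$ & $k$ odd & $\Z/p^{v_p(n-1)}$\\
$p$ odd, $p\mid n(n-2)$ & $k=4j+3$ & $\Z/p^{v_p(n(n-2))}$\\
$p=2$, $g$ even & $k=4j+3$ & $\Z/2^{v_2(4g)}$\\
$p=2$, $g$ odd & $k=4j+1$ & $(\Z/4)^{j+1}$\\
$p=2$, $g$ odd & $k=4j+3$ & $(\Z/4)^{j+1}\oplus\Z/2^{v_2(2g+2)}$\\
\bottomrule
\end{tabular}
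\]
The total number of cyclic summands of the $p$-primary part is the coefficient of $t^k$ in $(P_p(\Delta_g)-1)/(1+t)$. For odd $p$ the same statements hold for $\Gamma_n$, for every $n\geq3$.
\end{thm}

\paragraph{Strategy of the proof (Theorem \ref{thm:A}):}
The main idea comes from Rossi's computation of the homology of $B_n/Z(B_n)$, the braid group modulo its center \cite{Rossi}. He writes the classifying space as the homotopy quotient of the configuration space $C_n(\C)$ by the rotation circle. The fixed points of a rotation of order $p$ form a smaller configuration space. For $n\equiv0,1\pmod p$ he shows that the two spaces have the same total mod $p$ Betti number, and the localization theorem then forces the Serre spectral sequence to degenerate.

We apply this idea to $SO(3)$ acting on $C_n(S^2)$, and to the groups $U(2)$ and $S^1\times SO(3)$ acting on binary forms. At the prime two we use subgroups of rank two and three. When $g$ is odd the two counts disagree and the spectral sequence does not degenerate. We construct one differential and show that it accounts for the whole difference, so that there are no others.

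\paragraph{Strategy of the proof (Theorem \ref{thm:B}):}
The homology of a braid group is almost acyclic for the Bockstein. Together with the computation above, this shows that the torsion of order greater than $p$ is carried by a few characteristic classes. We bound their orders from above by relations on the universal sphere bundle, and from below by restricting to the symmetries of regular polygons.

\paragraph{Plan for the paper:}
Section \ref{sec:group} describes the classifying spaces and their characteristic classes. Section \ref{sec:odd} collects the general tools and deals with the odd primes. Section \ref{sec:two} deals with the prime two and ends with examples.

\paragraph{Future directions:}
We determine the additive structure only, and the cohomology ring of $\Delta_g$ remains to be found. The same spaces of binary forms also describe the moduli of cyclic covers of the sphere of higher degree, where a similar count could be tried.

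\section{The hyperelliptic mapping class group}\label{sec:group}

\subsection{Homotopy models for $B\Gamma_n$ and $B\Delta_g$}

We write $X_G$ for the homotopy quotient of a $G$-space $X$, and $C_n(M)$ for the space of $n$-element subsets of $M$. Let $U_n$ be the space of complex binary forms
\[
f=f_0x^n+f_1x^{n-1}y+\dots+f_ny^n
\]
with $n$ distinct roots in $S^2=\mathbb P^1(\C)$. The point $(1:0)$ is called $\infty$. For $n=2g+2$ define a group $G_g$ acting on $U_n$ as follows.
\[
\begin{tabular}{lll}
\toprule
 & $G_g$ & Action\\
\midrule
$g$ even & $U(2)$ & $M\cdot f=(\det M)^g\, f\circ M^{-1}$\\
$g$ odd & $S^1\times SO(3)$ & $(\alpha,\pm M)\cdot f=\alpha^2 f\circ M^{-1}$, \ $M\in SU(2)$\\
\bottomrule
\end{tabular}
\]

\begin{prop}[\cite{Cohen93}, \cite{AV}]\label{prop:models}
For $n\geq3$ the space $C_n(S^2)_{SO(3)}$ is a $K(\Gamma_n,1)$. For $g\geq2$ the space $(U_{2g+2})_{G_g}$ is a $K(\Delta_g,1)$.
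\end{prop}

The second statement is the presentation of $\mathcal H_g$ as a quotient stack in \cite{AV}, with the reductive group replaced by a maximal compact subgroup. Since the kernel of $\Delta_g\to\Gamma_{2g+2}$ has order two, these groups have the same homology at odd primes. It is known that $\Gamma_n$ has the rational homology of a point. This also follows from Theorem \ref{thm:generic} for a prime $p>n$, whose proof does not use it.

\subsection{Characteristic classes}

The two models carry the Pontryagin class $p_1$ of $SO(3)$, the Chern classes $c_1,c_2$ of $U(2)$, and the first Chern class $\tau$ of the factor $S^1$. We need one more class. The group $H_1(C_n(S^2);\Z)$ is cyclic of order $2n-2$, generated by a half twist. So if $p$ is odd and $v=v_p(n-1)>0$, there is a homomorphism $\chi:\Gamma_n\to\Z/p^v$ sending every half twist to $1$. Let $\lambda\in H^2(\Gamma_n;\Z)$ be its Bockstein.

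\begin{prop}\label{prop:orders}
Take coefficients in $\Z_{(p)}$, and let $j\geq1$.
\begin{enumerate}
\item Let $p$ be odd and $v=v_p(n(n-1)(n-2))$. In $H^*(\Gamma_n)$ the class $p_1^j$ has order $p^v$. If $p\mid n-1$, so does $\lambda p_1^{j-1}$.
\item Let $p=2$ and $g$ be even. In $H^*(\Delta_g)$ we have $2c_1=0$, and $c_2^j$ has order $2^{v_2(4g)}$.
\item Let $p=2$ and $g$ be odd. In $H^*(\Delta_g)$ the class $\tau$ has order $4$, and $p_1^j$ has order $2^{v_2(2g+2)}$.
\end{enumerate}
\end{prop}

\begin{proof}
A subgroup $K\subset G$ fixing a point of $X$ gives a map $BK\to X_G$ over $BG$. We use this for cyclic $K$, and write $\eta$ for a generator of $H^2(BK;\Z)$.

(1) The choice of three distinct ordered points of the configuration defines a covering of $B\Gamma_n$ of degree $n(n-1)(n-2)$. Over it the sphere bundle has three disjoint sections, so $p_1$ vanishes there. By transfer, $p^vp_1=0$. Also $p^v\lambda=0$ by definition.

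If $v>0$, exactly one $m\in\{n,n-1,n-2\}$ is divisible by $p$. The $m$-th roots of unity, together with $n-m$ poles, form a configuration fixed by the rotation group $\Z/m$. On this group $p_1$ restricts to a generator of $H^4$. If $m=n-1$, a generating rotation is a product of $n-2$ half twists, so $\chi$ maps it to a unit and $\lambda$ restricts to a generator of the $p$-part of $H^2$. This gives the lower bounds.

For (2) and (3), let $\pi$ be the universal sphere bundle over $B\Delta_g$ and $e$ the Euler class of its vertical tangent bundle. The universal form is a section of a line bundle with first Chern class $\ell$, and it has simple zeros on each fiber. Along the zero set its derivative identifies this line bundle with the vertical tangent bundle. Hence
\begin{equation}\label{eq:jet}
\ell(\ell-e)=0.
\end{equation}

(2) Here $\pi$ is the projectivization of a rank two bundle. Its cohomology is free over that of the base on $1,h$, with $h^2+c_1h+c_2=0$. We have $e=2h+c_1$ and $\ell=nh+gc_1$. The two coefficients of \eqref{eq:jet} give
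\begin{equation}\label{eq:releven}
2(2g+1)c_1=0,\qquad g(g-1)c_1^2=4g(g+1)c_2.
\end{equation}
So $2c_1=0$ and $4gc_2=0$ over $\Z_{(2)}$. Let $\zeta=e^{2\pi i/4g}$. The matrix $\mathrm{diag}(\zeta^{g-1},\zeta^{g+1})$ fixes $xy(x^{2g}-y^{2g})$. Since $g\pm1$ are prime to $4g$, it has order $4g$, and $c_2$ restricts to a generator of $H^4(B\Z/4g;\Z)$.

(3) Here $\ell=(g+1)e+2\tau$, $e^2=\pi^*p_1$ and $\pi_!e=2$. Integrating \eqref{eq:jet}, and its product with $e$, along the fiber gives
\begin{equation}\label{eq:relodd}
4(2g+1)\tau=0,\qquad 8\tau^2+2g(g+1)p_1=0.
\end{equation}
So $4\tau=0$ and $(2g+2)p_1=0$ over $\Z_{(2)}$. Let $\zeta=e^{\pi i/n}$. The element $(i,\pm\mathrm{diag}(\zeta,\zeta^{-1}))$ fixes $x^n-y^n$ and has order $n$, because $4\mid n$. On the group it generates, $p_1$ restricts to $\eta^2$ for a suitable $\eta$, and $\tau$ restricts to a class of order $4$.
\end{proof}

\begin{rem}
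The relations \eqref{eq:releven} and \eqref{eq:relodd} were found in the Chow ring of $\mathcal H_g$ by Edidin and Fulghesu \cite{EF} and by Di Lorenzo \cite{DL}.
\end{rem}

\section{Homology at odd primes}\label{sec:odd}

\subsection{Preliminaries}

In this subsection $p$ is any prime. From now on coefficients are in $\F_p$ unless indicated, and $\dim H^*(X)$ is the total dimension.

\subsubsection{Equivariant cohomology}

Let $G$ be a compact connected Lie group such that $R=H^*(BG)$ is a polynomial ring. Let $X$ be a smooth $G$-manifold with finitely many orbit types and $\dim H^*(X)<\infty$. The Serre spectral sequence of $X\to X_G\to BG$ is a spectral sequence of $R$-modules with $E_2=R\otimes H^*(X)$. The following is a form of Borel's localization theorem.

\begin{lem}\label{lem:loc}
Let $L\subset G$ be an elementary abelian $p$-subgroup such that $H^*(BL)$ is a finitely generated free $R$-module. Then
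\[
\mathrm{rank}_R\,H^*_G(X)=\dim H^*(X^L).
\]
If this number equals $\dim H^*(X)$, the Serre spectral sequence degenerates at $E_2$.
\end{lem}

\begin{proof}
By freeness and the Eilenberg--Moore spectral sequence, $H_L^*(X)=H^*(BL)\otimes_RH_G^*(X)$. The restriction $H_L^*(X)\to H^*(BL)\otimes H^*(X^L)$ becomes an isomorphism after inverting the product of the Euler classes of the nontrivial characters of $L$ \cite[Chapter III]{tD}. Multiplication by this product is an injective endomorphism of the free $R$-module $H^*(BL)$, so the product divides a nonzero element of $R$. Comparing ranks over $R$ gives the formula.

The rank of $E_r$ never increases with $r$, and it drops if the image of $d_r$ has positive rank. A nonzero submodule of a free module has positive rank, which gives the last statement.
\end{proof}

The freeness hypothesis holds for $\Z/p\subset SO(3)$ with $p$ odd. For $p=2$ it holds for the maximal elementary abelian subgroups of $U(2)$, of a torus, and of $S^1\times SO(3)$.

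\subsubsection{Bocksteins}

Let $\beta$ be the mod $p$ Bockstein, and let $\B^*(Y)$ be the cohomology of the complex $(H^*(Y),\beta)$. We use the same letter for the $\beta$-homology of any other complex.

\begin{lem}\label{lem:bock}
Let $Y$ be connected and of finite type, with $H^k=H^k(Y;\Z_{(p)})$ finite for $k>0$. Suppose that for each even $k>0$ the space $\B^k(Y)$ is spanned by the reductions of a subgroup $W^k\subset H^k$. Then $pH^k=0$ for odd $k$. For even $k>0$ we have $pH^k=pW^k$, and this group has $\dim\B^k(Y)$ cyclic summands.
\end{lem}

\begin{proof}
Let $m_k$ be the number of cyclic summands of $pH^k$. For $k>0$ we have $\dim\B^k=m_k+m_{k+1}$. The integral classes span a subspace of dimension $m_k$, namely $H^k/(pH^k+H^k[p])$, where $H^k[p]$ is the kernel of $p$. So for even $k>0$ the hypothesis gives $m_{k+1}=0$ and $H^k=W^k+pH^k+H^k[p]$. Then $pH^k=pW^k+p^2H^k$, and Nakayama's lemma applies. Finally $H^1=0$, as it is finite and torsion free.
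\end{proof}

A finite abelian $p$-group $H$ is determined by $pH$ and by its number of cyclic summands. By universal coefficients, $H_k(Y;\Z_{(p)})\cong H^{k+1}$ for $k>0$, and its number of cyclic summands is the coefficient of $t^k$ in $(P_p(Y)-1)/(1+t)$. So, given Theorem \ref{thm:A}, Theorem \ref{thm:B} amounts to computing $pH^*$.

\begin{lem}\label{lem:filt}
Suppose that the $E_\infty$ page of the Serre spectral sequence of $X_G$ is generated over $R$ by its zeroth column. Then there is a multiplicative spectral sequence $(\E_r,\delta_r)$ converging to $\B^*(X_G)$ with $\E_0=E_\infty$. For $r_0\in R$ and $z$ in the zeroth column,
\[
\delta_0(r_0z)=\pm r_0\,\beta z,\qquad\text{and}\qquad \delta_1(r_0z)=(\beta r_0)z\quad\text{if }\beta z=0.
\]
If the Serre spectral sequence degenerates, $\E_1=R\otimes\B^*(X)$.
\end{lem}

\begin{proof}
The Serre filtration $F^\bullet$ is preserved by the derivation $\beta$, and we take the spectral sequence of this filtered complex. Lift $z$ to $\tilde z\in H_G^*(X)$. Then $\beta(r_0\tilde z)=(\beta r_0)\tilde z\pm r_0\beta\tilde z$, which gives $\delta_0$. If $\beta z=0$, then $\beta\tilde z\in F^1$, and $F^1=F^2$ because $H^1(BG)=0$. This gives $\delta_1$.
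\end{proof}

\subsubsection{Configuration spaces of the plane}

Let $A=\bigoplus_mA_m$, where $A_m=H_*(C_m(\C))$. We call $m$ the weight and put $d(m)=\dim A_m$. Juxtaposition makes $A$ a graded commutative algebra, and $\beta$ is a derivation. Let $\iota$ be the class of a point. Let $Dz=[\iota,z]$ be the class swept out when an extra point travels once around $z$. The operator $D$ is a derivation and is defined on integral homology.

\begin{thm}[Cohen \cite{Cohen76}]\label{thm:cohen}
For odd $p$,
\[
A=\F_p[\iota]\otimes\Lambda[u]\otimes Q,\qquad Q=\bigotimes_{i\geq1}\Lambda[\alpha_i]\otimes\F_p[\beta\alpha_i],
\]
where $u=[\iota,\iota]$, $\beta u=0$, and $\alpha_i$ has weight $2p^i$ and degree $2p^i-1$. For $p=2$,
\[
A=\F_2[\iota,\xi_1,\xi_2,\dots],
\]
where $\xi_i$ has weight $2^i$ and degree $2^i-1$, $\beta\xi_1=0$, and $\beta\xi_i=\xi_{i-1}^2$ for $i\geq2$.
\end{thm}

Thus $\rho_m$ is the Poincar\'e polynomial of the weight $m$ part of $\F_p[\iota]\otimes Q$. For $p=2$, $b_m$ is that of $A_m$, and $o_m$ is that of the span $A_m^{\rm odd}$ of the monomials with an odd exponent of $\xi_1$.

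\begin{lem}\label{lem:D}
For odd $p$ we have $Du=0$ and $DQ=0$. For $p=2$ we have $D=0$.
\end{lem}

\begin{proof}
The operator $D$ preserves the difference of weight and degree. The monomials for which this difference is $1$ are the generators $\iota,u,\alpha_i,\xi_i$, and none of them has odd weight greater than $1$. So $D$ kills $u$, $\alpha_i$ and $\xi_i$. It commutes with $\beta$ up to sign, so it kills $\beta\alpha_i$. The class $[\iota,\iota]$ is a full twist, which is twice a half twist, so it vanishes mod $2$.
\end{proof}

We also need two counts for punctured planes. The first is the identity on which Rossi's argument rests. The second is a case of the mod $2$ formula of B\"odigheimer, Cohen and Taylor.

\begin{thm}[{\cite[Section 4.2]{Rossi}}, \cite{BCT}]\label{thm:counts}
For every prime $p$ and every $q\geq0$,
\[
\dim H_*(C_q(\C^*))=d(0)+\dots+d(q)=d(pq).
\]
For $p=2$, $\ \dim H_*(C_q(\C\setminus\{0,1\}))=\sum_{i=0}^q(q-i+1)\,d(i)$.
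\end{thm}

\subsection{Computation of $H^*(\Gamma_n)$ when $n\equiv0,1,2$ mod $p$}

For the rest of this section $p$ is odd, $n\geq3$ and $X=C_n(S^2)$. The homology of $X$ is described in Proposition \ref{prop:sphere} below.

\begin{thm}\label{thm:odd}
If $n\equiv0,1,2\pmod p$, then
\[
H^*(\Gamma_n)\cong H^*(C_n(S^2))\otimes\F_p[p_1]
\]
as $\F_p[p_1]$-modules. Moreover Theorems \ref{thm:A} and \ref{thm:B} hold for $\Gamma_n$ at $p$.
\end{thm}

\begin{proof}
Write $n=pq+r$ with $r\in\{0,1,2\}$. A configuration fixed by the rotation of order $p$ consists of $r$ poles and $q$ free orbits. The map $z\mapsto z^p$ identifies the sets of $q$ free orbits with $C_q(\C^*)$. So $X^{\Z/p}$ is one copy of $C_q(\C^*)$ if $r=0,2$, and two copies if $r=1$. By Theorems \ref{thm:counts} and \ref{thm:cohen}, each copy has total Betti number
\[
d(pq)=\rho_{pq}(1)+\rho_{pq-2}(1).
\]

Now $\rho_m=\rho_{m-1}$ unless $p\mid m$. Hence $\rho_n=\rho_{pq}$ in all cases, $\rho_{n-3}=\rho_{pq-2}$ if $r=0,2$, and $\rho_{n-2}=\rho_{pq-2}$ if $r=1$. Proposition \ref{prop:sphere} then gives $\dim H^*(X)=\dim H^*(X^{\Z/p})$. By Lemma \ref{lem:loc} the Serre spectral sequence degenerates. Dividing $P_p(X)$ by $1-t^4$ gives the series of Theorem \ref{thm:A}.

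In Lemma \ref{lem:filt} we have $\E_1=\F_p[p_1]\otimes\B^*(X)$. If $r=0,2$, its even part is spanned by the powers of $p_1$. If $r=1$, the space $H^2(X)$ is a line. The class $\lambda$ restricts to a generator of the $p$-torsion of $H^2(X;\Z)$, so it spans this line. The even part of $\E_1$ is then spanned by the classes $p_1^j$ and $\lambda p_1^j$.

All of these classes are integral, so they span the even part of $\B^*(\Gamma_n)$. There is at most one of them in each degree. Lemma \ref{lem:bock} and Proposition \ref{prop:orders}(1) give the first two rows of the table in Theorem \ref{thm:B}.
\end{proof}

\subsection{Computation of $H^*(\Gamma_n)$ when $n\not\equiv0,1,2$ mod $p$}

\begin{thm}\label{thm:generic}
If $n\not\equiv0,1,2\pmod p$, then $P_p(\Gamma_n)=\rho_n$, and $p$ annihilates the torsion of $H^*(\Gamma_n;\Z_{(p)})$.
\end{thm}

\begin{proof}
Up to homotopy $X\to B\Gamma_n$ is a principal $SO(3)$-bundle. Over $\Z_{(p)}$ its fiber is a homology $3$-sphere, and the Euler class is a unit multiple of $p_1$. This class vanishes by Proposition \ref{prop:orders}(1). So the Gysin sequence breaks into short exact sequences
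\[
0\to H^k(\Gamma_n)\to H^k(X)\to H^{k-3}(\Gamma_n)\to0
\]
with coefficients in $\Z_{(p)}$ or $\F_p$. Here $\rho_{n-3}=\rho_n$, so $P_p(X)=(1+t^3)\rho_n$ by Proposition \ref{prop:sphere}. This gives $P_p(\Gamma_n)$.

A cyclic summand of $H^*(X;\Z_{(p)})$ of finite order at least $p^2$ would contribute to $\B^*(X)$ in two consecutive degrees. By Proposition \ref{prop:sphere} there is none.
\end{proof}

\subsection{Auxiliary computations}

The mod $p$ homology of $C_n(S^2)$ was computed by Salvatore \cite{Salvatore}. We recall the argument, because we also need the Bockstein.

\begin{prop}\label{prop:sphere}
Let $p$ be odd, $n\geq3$ and $X=C_n(S^2)$.
\begin{enumerate}
\item If $p\nmid n-1$, then $P_p(X)=\rho_n+t^3\rho_{n-3}$, and $\B^*(X)$ has dimension one in degrees $0$ and $3$ and vanishes otherwise.
\item If $p\mid n-1$, then $P_p(X)=(1+t^2)(\rho_n+t\rho_{n-2})$, and $\B^k(X)=0$ for $k>3$.
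\end{enumerate}
\end{prop}

\begin{proof}
The configurations containing $\infty$ form a copy of $C_{n-1}(\C)$ with trivial normal bundle and complement $C_n(\C)$. The boundary map of the Gysin sequence lets a far away point travel around the others, so it is $\pm D:A_{n-1}\to A_n$. We get an exact sequence of $\beta$-complexes
\[
0\to\coker D\to H_*(X)\to(\ker D)[2]\to0,
\]
where $[2]$ raises degrees by two. For $z\in Q$, Lemma \ref{lem:D} gives $D(\iota^kz)=k\iota^{k-1}uz$ and $D(\iota^kuz)=0$. Weights in $Q$ are divisible by $p$, so in the first formula $k\equiv n-1\pmod p$.

If $p\nmid n-1$, the cokernel is the weight $n$ part of $\F_p[\iota]\otimes Q$, and the kernel is $u$ times its weight $n-3$ part. If $p\mid n-1$, then $D=0$ on $A_{n-1}$, while $\rho_{n-1}=\rho_n$ and $\rho_{n-3}=\rho_{n-2}$. This gives the Poincar\'e polynomials. The statements on $\B^*(X)$ follow because $(Q,\beta)$ is acyclic in positive weights.
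\end{proof}

\section{Homology at the prime two}\label{sec:two}

In this section $p=2$, $g\geq2$ and $n=2g+2$. Let $\varepsilon$ be the degree one class given by the sign of the permutation of the roots. It is defined on $B\Delta_g$, and we use the same letter for its restrictions.

\subsection{Spaces of binary forms}

Let $Z\subset U_n$ be the hypersurface $f_0=0$. Recording the leading coefficient and the finite roots gives
\[
U_n\setminus Z\cong\C^*\times C_n(\C),\qquad Z\cong\C^*\times C_{n-1}(\C).
\]
We write $s$ for the generator of $H_1(\C^*)$. Let $\theta\in H^3(U_n)$ be the Gysin pushforward of the class in $H^1(Z)$ which measures the winding number of $f_1$.

\begin{prop}\label{prop:forms}
We have $P_2(U_n)=N_n$, and so $\dim H^*(U_n)=2d(n)$ and $H^1(U_n)=\F_2\varepsilon$. The group $H_*(U_n)$ contains $A_n$, by the inclusion of the monic forms. The classes $1,\varepsilon,\theta,\varepsilon\theta$ form a basis of $\B^*(U_n)$, and $\varepsilon^2=0$ in $H^*(U_n)$.
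\end{prop}

\begin{proof}
Let $\partial:H_j(Z)\to H_{j+1}(U_n\setminus Z)$ be the boundary map of the Gysin sequence. When $f_0$ runs around a small circle, the leading coefficient winds once, and a large root near $-f_1/f_0$ travels once around the others. So for $z\in A_{n-1}$ we have $\partial z=s\iota z+Dz=s\iota z$. The map $\partial$ commutes with multiplication of forms by scalars, so $\partial(sz)=s\,\partial z=0$. We get an exact sequence of $\beta$-complexes
\[
0\to A_n\oplus s\,(A_n/\iota A_{n-1})\to H_*(U_n)\to sA_{n-1}[2]\to0.
\]
Since $n$ is even, $b_{n-1}=b_{n-2}$, and the formula for $P_2(U_n)$ follows.

The complex $\F_2[\xi_1^2,\xi_2,\xi_3,\dots]$ is the tensor product of the complexes $\F_2[\xi_i^2]\otimes\Lambda[\xi_{i+1}]$, so it is acyclic in positive weights. Hence $\B_*(A)=\F_2[\iota]\otimes\Lambda[\xi_1]$, and $A_n/\iota A_{n-1}$ is acyclic. So $\B_*(U_n)$ has one class in each of the degrees $0,1,3,4$. They correspond to $\iota^n$, $\iota^{n-2}\xi_1$, $s\iota^{n-1}$ and $s\iota^{n-3}\xi_1$, and they pair nontrivially with $1,\varepsilon,\theta,\varepsilon\theta$ respectively.

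These four cohomology classes are integral, since $\theta$ is integral by definition and $\varepsilon$ is the reduction of the winding number of the discriminant. In particular $\varepsilon^2=\beta\varepsilon=0$.
\end{proof}

\subsection{Computation of $H^*(\Delta_g)$ when $g$ is even}

\begin{thm}\label{thm:evengenus}
If $g$ is even, then
\[
H^*(\Delta_g)\cong H^*(U_n)\otimes\F_2[c_1,c_2]
\]
as $\F_2[c_1,c_2]$-modules. Moreover Theorems \ref{thm:A} and \ref{thm:B} hold for $\Delta_g$ at $2$.
\end{thm}

\begin{proof}
Let $L\subset U(2)$ be the group of diagonal matrices with entries $\pm1$. A form is fixed by $L$ exactly when $f=h(x^2,y^2)$. Such a form lies in $U_n$ exactly when $h$ has $g+1$ distinct roots, none of them $0$ or $\infty$. So $U_n^L\cong\C^*\times C_{g+1}(\C^*)$. By Theorem \ref{thm:counts} and Proposition \ref{prop:forms},
\begin{equation}\label{eq:evenforms}
\dim H^*(\C^*\times C_{g+1}(\C^*))=2d(n)=\dim H^*(U_n).
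\end{equation}
By Lemma \ref{lem:loc} the Serre spectral sequence degenerates.

In Lemma \ref{lem:filt} we have $\E_1=\E_2=\F_2[c_1,c_2]\otimes\Lambda[\varepsilon,\theta]$. The class $c_1$ is nonzero mod $2$ and has order two over $\Z_{(2)}$, by Proposition \ref{prop:orders}(2). So it is the Bockstein of the unique nonzero class of degree one, and $\delta_2\varepsilon=c_1$. Since $\B^2(U_n)=0$, we have $\delta_2\theta=0$. Therefore $\E_3=\F_2[c_2]\otimes\Lambda[\theta]$, and the even part of $\B^*(\Delta_g)$ is spanned by the powers of $c_2$. Lemma \ref{lem:bock} and Proposition \ref{prop:orders}(2) give the third row of the table.
\end{proof}

\subsection{Computation of $H^*(\Delta_g)$ when $g$ is odd}

Now $n=4q$, $G=S^1\times SO(3)$ and $R=\F_2[\tau,w_2,w_3]$. Let $\mathbb T\subset G$ be the maximal torus. Restriction identifies $H^*(B\mathbb T)$ with $R/w_3R$.

\begin{lem}\label{lem:fixed}
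The Serre spectral sequence of $(U_n)_{\mathbb T}$ degenerates at $E_2$, and
\[
\mathrm{rank}_R\,H^*(\Delta_g)=\dim H^*(U_n)-2\dim A_n^{\rm odd}.
\]
\end{lem}

\begin{proof}
The element $-1\in S^1$ acts trivially. The half-turn in $\mathbb T$ acts by $(x,y)\mapsto(ix,-iy)$. As $4\mid n$, its fixed forms are again the forms $h(x^2,y^2)$. So \eqref{eq:evenforms} and Lemma \ref{lem:loc} give the first statement.

Let $L\cong(\Z/2)^3$ be generated by these two elements and the half-turn $(x,y)\mapsto(y,-x)$. The forms fixed by $L$ are
\[
f=h\bigl((x^2+y^2)^2,\,x^2y^2\bigr),\qquad\deg h=q.
\]
The two quartics define the quotient of the sphere by the Klein four-group, which has three branch points. The form $f$ lies in $U_n$ exactly when $h$ has distinct roots avoiding these points. So $U_n^L\cong\C^*\times C_q(\C\setminus\{0,1\})$. By Lemma \ref{lem:loc} and Theorem \ref{thm:counts}, the rank is $2\sum_{i\leq q}(q-i+1)d(i)$.

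There are $d(i)$ monomials of weight $4i$ in $\xi_2,\xi_3,\dots$. Each can be completed to weight $4q$ by powers of $\iota$ and $\xi_1$ in $2(q-i)+1$ ways, and $q-i$ of these have an odd exponent of $\xi_1$. So the rank equals $2d(n)-2\dim A_n^{\rm odd}$.
\end{proof}

Consider the Serre spectral sequence of $(U_n)_G$. The map $H^2(BG)\to H^2(B\mathbb T)$ is injective, so $d_2=0$ by Lemma \ref{lem:fixed}. Since $H^3(BG)=\F_2w_3$, we can write
\[
d_3z=w_3\,\varphi(z),\qquad z\in H^*(U_n),
\]
where $\varphi$ is a derivation of degree $-2$ with $\varphi^2=0$. Put $H_\varphi=\ker\varphi/\im\varphi$. The two facts that we need about $\varphi$ are proved in Section \ref{sec:aux}:
\begin{itemize}
\item $\varphi$ commutes with $\beta$, and $\varphi(\theta)=\varepsilon$ (Lemma \ref{lem:phi});
\item restriction maps $\im\varphi$ onto the dual of $A_n^{\rm odd}$ (Lemma \ref{lem:image}).
\end{itemize}

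\begin{thm}\label{thm:oddgenus}
If $g$ is odd, then $\im\varphi\cong(A_n^{\rm odd})^*$ and
\[
E_\infty=E_4\cong(R\otimes H_\varphi)\oplus(R/w_3R\otimes\im\varphi).
\]
In particular Theorem \ref{thm:A} holds for $\Delta_g$ at $2$.
\end{thm}

\begin{proof}
We have $E_4=(R\otimes\ker\varphi)/(w_3R\otimes\im\varphi)$, which has the stated form. Its rank is $\dim H^*(U_n)-2\dim\im\varphi$. This is at least the rank of $E_\infty$, so $\dim\im\varphi\leq\dim A_n^{\rm odd}$ by Lemma \ref{lem:fixed}. By Lemma \ref{lem:image} equality holds and the restriction is an isomorphism. In particular $E_4$ and $E_\infty$ have the same rank.

Suppose that $d_r$ is the first nonzero differential with $r\geq4$. The spectral sequence for $\mathbb T$ degenerates, so the image of $d_r$ lies in the kernel of the map to it. This kernel is $w_3R\otimes H_\varphi$, which is torsion free. So $d_r$ lowers the rank, a contradiction.

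The Poincar\'e polynomial of $\im\varphi$ is $o_n$, and that of $H_\varphi$ is $N_n-(1+t^2)o_n$. Hence
\[
P_2(\Delta_g)=\frac{N_n-(1+t^2)o_n}{(1-t^2)^2(1-t^3)}+\frac{o_n}{(1-t^2)^2}
=\frac{N_n-(t^2+t^3)o_n}{(1-t^2)^2(1-t^3)}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:oddintegral}
If $g$ is odd, the even part of $\B^*(\Delta_g)$ is the polynomial ring $S=\F_2[\tau,p_1]$, where $p_1=w_2^2$. Moreover Theorem \ref{thm:B} holds for $\Delta_g$ at $2$.
\end{thm}

\begin{proof}
\emph{Step 1: the page $\E_2$.} The subspace $A_n^{\rm odd}$ is a $\beta$-subcomplex with homology spanned by $\iota^{n-2}\xi_1$. So $\B^*(\im\varphi)$ is spanned by $\varepsilon$. Since $\varphi(\theta)=\varepsilon$, the exact sequences
\[
0\to\ker\varphi\to H^*(U_n)\to\im\varphi\to0,\qquad
0\to\im\varphi\to\ker\varphi\to H_\varphi\to0
\]
show that $\B^*(\ker\varphi)$ has basis $1,\varepsilon,\omega$ and $\B^*(H_\varphi)$ has basis $1,\omega$. Here $\omega$ denotes $\varepsilon\theta$, which lies in $\ker\varphi$ because $\varepsilon^2=0$ on $U_n$. By Lemma \ref{lem:filt},
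\[
\E_1=R\{1,\omega\}\oplus(R/w_3R)\{\varepsilon\}.
\]
In $R$ we have $\beta\tau=0$, $\beta w_2=w_3$ and $\beta w_3=0$. So $\B^*(R)=S$, and $\delta_1$ vanishes on the second summand. Thus $\E_2$ is the free $S$-module on
\[
1,\qquad\varepsilon,\qquad w_2\varepsilon,\qquad\omega,
\]
of degrees $0,1,3,4$. All later differentials are $S$-linear.

\emph{Step 2: the first three generators survive.} By Theorem \ref{thm:oddgenus}, $H^1(\Delta_g)=\F_2\varepsilon$. By Proposition \ref{prop:orders}(3), $\tau$ has order $4$ over $\Z_{(2)}$, so it is the Bockstein of a surjection $\Delta_g\to\Z/4$. This surjection reduces to $\varepsilon$. Hence $\varepsilon^2=\beta\varepsilon=0$ in $H^*(\Delta_g)$, and $\beta_2\varepsilon=\tau$, where $\beta_2$ is the second Bockstein, a derivation of $\B^*(\Delta_g)$.

The class $w_3\varepsilon\in H^4(\Delta_g)$ vanishes in $E_\infty^{3,1}$, so it comes from $H^4(BG)$. It restricts to zero in $H^4_{\mathbb T}(U_n)$, and $H^4(BG)$ injects into that group by Lemma \ref{lem:fixed}. So $w_3\varepsilon=0$. Therefore $y=w_2\varepsilon$ satisfies $\beta y=0$.

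\emph{Step 3: $\omega$ does not survive.} Suppose that it does. Then $\B^*(\Delta_g)$ is free over $S$ on $1,\varepsilon,y$ and a class which restricts to $\omega\neq0$ in $\B^4(U_n)$. The class $y$ restricts to zero on $U_n$, so $\beta_2y$ does too, and therefore $\beta_2y\in S$. But $\varepsilon y=w_2\varepsilon^2=0$, so
\[
0=\beta_2(\varepsilon y)=\tau y+(\beta_2y)\varepsilon.
\]
This contradicts freeness.

So the first nonzero differential sends $\omega$ to a nonzero element of the free module $S\{\varepsilon,y\}$, and it is injective on $S\omega$. What remains consists of permanent cycles, and its even part is $S$.

\emph{Step 4: the groups.} Let $H^k=H^k(\Delta_g;\Z_{(2)})$ and $v=v_2(2g+2)\geq2$. By Lemma \ref{lem:bock}, $2H^k=0$ for odd $k$. For even $k>0$ the group $2H^k$ is generated by the elements $2\tau^ap_1^b$ of degree $k$, and it has as many cyclic summands as there are such monomials. By Proposition \ref{prop:orders}(3), the generators with $a>0$ have order at most $2$, and $2p_1^b$ has order exactly $2^{v-1}$. Comparing orders gives
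\[
2H^{4j+2}\cong(\Z/2)^{j+1},\qquad 2H^{4j+4}\cong(\Z/2)^{j+1}\oplus\Z/2^{v-1}.
\]
These are the last two rows of the table.
\end{proof}

This completes the proofs of Theorems \ref{thm:A} and \ref{thm:B}, apart from the two lemmas on $\varphi$.

\subsection{Auxiliary computations}\label{sec:aux}

We identify $\varphi$ by comparing with the action map. The same comparison is used in \cite{Rossi} to identify the first differential for a circle action.

\begin{lem}\label{lem:phi}
The operator $\varphi$ commutes with $\beta$, and $\varphi(\theta)=\varepsilon$.
\end{lem}

\begin{proof}
We may restrict to $SO(3)\subset G$. Write $H^*(SO(3))=\F_2[a]/(a^4)$, and let $\mu:SO(3)\times U_n\to U_n$ be the action. It is equivariant when $SO(3)$ acts on the first factor of the source. In the spectral sequence of the source we have $d_2a=w_2$ and $d_3a^2=w_3$, and the classes of $H^*(U_n)$ are permanent cycles.

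Write $\mu^*z=\sum_ia^i\otimes z_i$. From $d_2z=0$ we get $z_1=z_3=0$. Comparing $d_3$ then gives $z_2=\varphi(z)$. So
\[
\mu^*z=1\otimes z+a^2\otimes\varphi(z).
\]
Since $\beta(a^2)=0$, the operator $\varphi$ commutes with $\beta$.

The half-turns form a copy of $\mathbb{RP}^2$ in $SO(3)$ on which $a^2$ evaluates to $1$. Let $\sigma$ be a loop of monic forms whose roots $z_1,\dots,z_n$ stay in a small disc around $1$ and perform one half twist. As $H^1(U_n)=\F_2\varepsilon$, it suffices to show that $\theta$ evaluates to $1$ on $\mu(\mathbb{RP}^2\times\sigma)$.

For each point of the disc there is exactly one half-turn taking it to $\infty$, and the map $\mathbb{RP}^2\to S^2$, $r\mapsto r^{-1}(\infty)$, is a diffeomorphism over the disc. So $\mathbb{RP}^2\times\sigma$ meets $Z$ transversely, in the $n$-fold covering of the circle formed by the roots. At the point given by $z_i$, the coefficient $f_1$ of the rotated form is
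\[
c(z_i)\prod_{j\neq i}(z_i-z_j),
\]
where $c$ is a fixed continuous function on the disc without zeros. So the total winding number of $f_1$ is that of $\prod_i\prod_{j\neq i}(z_i-z_j)$. This is the discriminant up to sign, and it winds once along a half twist.
\end{proof}

\begin{lem}\label{lem:image}
Restriction along $A_n^{\rm odd}\subset H_*(U_n)$ maps $\im\varphi$ onto $(A_n^{\rm odd})^*$.
\end{lem}

\begin{proof}
The monodromy of the roots gives a map $B\Delta_g\to B\Sigma_n$. So every class $z\in H^*(U_n)$ pulled back from $B\Sigma_n$ is a permanent cycle, and $\varphi(\theta z)=\varepsilon z$ by Lemma \ref{lem:phi}. By a theorem of Fuks \cite{Fuks}, the map $H^*(B\Sigma_n)\to H^*(C_n(\C))$ is onto. Hence the restriction of $\im\varphi$ contains $\varepsilon\cdot H^*(C_n(\C))$. By duality it suffices to show that the cap product with $\varepsilon$ is injective on $A_n^{\rm odd}$.

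The sign is additive under juxtaposition, so this cap product is a derivation of $A$. It sends $\iota$ to $0$ and $\xi_1$ to $\iota^2$. For $i\geq2$ it sends $\xi_i$ to a multiple of $\xi_{i-1}^2$, the only monomial of weight $2^i$ and degree $2^i-2$. So it is the sum of $\iota^2\,\partial/\partial\xi_1$ and an operator which preserves the parity of the exponent of $\xi_1$. The first operator changes this parity and is injective on $A_n^{\rm odd}$. The sum is therefore injective there too.
\end{proof}

\subsection{Examples}

\begin{description}
\item[$g=2$:] We have $N_6=(1+t)(1+t^2+2t^3+t^4+t^5)$. Theorem \ref{thm:A} gives
\[
P_2=\frac{1+t^2+2t^3+t^4+t^5}{(1-t)(1-t^4)},\qquad
P_3=\frac{1+t^3+t^4+t^5}{1-t^4},\qquad
P_5=\frac1{1-t},
\]
in agreement with Benson and Cohen \cite{BC}.
\item[$g=3$:] We have $N_8=1+t+t^2+3t^3+3t^4+3t^5+4t^6+3t^7+t^8$ and $o_8=t+t^3+t^4$. So
\[
P_2(\Delta_3)=\frac{1+t+t^2+2(t^3+t^4+t^5+t^6+t^7)+t^8}{(1-t^2)^2(1-t^3)}.
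\]
\end{description}
Theorem \ref{thm:B} gives the following groups $H_k(\Delta_g;\Z)$.
\[
\begin{tabular}{cccc}
\toprule
$k$ & $g=2$ & $g=3$ & $g=4$\\
\midrule
$1$ & $\Z/10$ & $\Z/28$ & $\Z/18$\\
$2$ & $\Z/2$ & $(\Z/2)^2$ & $\Z/2$\\
$3$ & $(\Z/2)^2\oplus\Z/120$ & $\Z/2\oplus\Z/4\oplus\Z/168$ & $(\Z/2)^2\oplus\Z/720$\\
$4$ & $(\Z/2)^2\oplus\Z/6$ & $(\Z/2)^4\oplus\Z/6$ & $(\Z/2)^2\oplus\Z/6$\\
$5$ & $(\Z/2)^3\oplus\Z/10$ & $(\Z/2)^5\oplus\Z/4\oplus\Z/28$ & $(\Z/2)^3\oplus\Z/6\oplus\Z/18$\\
\bottomrule
\end{tabular}
\]

\end{document}
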